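# On planar graphs of large girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count labelled planar graphs without short cycles. For every sufficiently large $g$, we prove that the number of those with $n$ vertices and girth at least $g$ is asymptotic to $c_g\,n^{-7/2}\gamma_g^n\,n!$. We also describe $\gamma_g$ at large $g$ in terms of the first zero of the Bessel function $J_0$. Graphs are first traded for planar maps having a few long edges of negative weight. The girth constraint is then removed by substitution, and the resulting equations are solved up to their critical point, with estimates uniform in $g$.

## 1. Introduction

### 1.1. General introduction

Giménez and Noy [1], building on work of Bender, Gao and Wormald [2], proved that there are asymptotically $c\,n^{-7/2}\gamma^n n!$ labelled planar graphs with $n$ vertices. Their method splits a graph into 3-connected components, which can be counted as maps, and it extends to classes defined by these components [3].

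The planar graphs of girth at least $g$ do not form such a class. The edges of the components now carry lengths, and all cycles constrain these lengths. A growth constant is known to exist [4], and triangle-free graphs have been counted in the series-parallel [5] and cubic planar [6] cases. To our knowledge, no asymptotic formula was available for planar graphs of girth at least $g$, for any $g\ge4$.

Maps of given girth are much better understood, through bijections [7] and substitution [8], and Bessel functions govern their large girth limit [9]. These results count embeddings, however, and a graph may have exponentially many. They correspond to particular weights for the edge lengths in the 3-connected components, whereas graphs require other weights.

We show that, at large girth, the difference can be treated as a perturbation all the way to the critical point. We borrow the substitution bijection of [8] and the formula of [10] for maps with a boundary. We also use a decomposition similar to the gasket decomposition of loop models [11] and to that of stuffed maps [12].

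### 1.2. Definitions

Graphs are simple and labelled. Maps are planar and may have loops and multiple edges. Each edge of a map has a *length* in $\{1,\dots,g-1\}$. Lengths of paths, cycles and faces are obtained by addition, and the *girth* is the least length of a cycle. A map is *leafless* if it has an edge and no vertex of degree one.

We use the Chebyshev polynomials in a variable $a$, defined by
$$U_k(\zeta+\zeta^{-1})=\zeta^k+\zeta^{k-2}+\dots+\zeta^{-k},\qquad T_k(\zeta+\zeta^{-1})=\zeta^k+\zeta^{-k}.$$
They satisfy $U_jU_k=U_{|j-k|}+U_{|j-k|+2}+\dots+U_{j+k}$. The linear functional $\rho_0$ is defined by $\rho_0(U_k)=\delta_{k0}$.

A vector-valued function has a *3/2-singularity* at a point if it reads locally $A+\Delta^{3/2}B$ on $\{\Delta\ge0\}$, where $A,B,\Delta$ are analytic and, at this point, $\Delta=0$, $d\Delta\neq0$ and $B\ne0$.

We set $\theta=\log g$ and $\varepsilon=\theta^{-2/3}$. The letters $C,c$ denote positive constants independent of $g$, and $o(1)$ refers to $g\to\infty$. Finally, $j_0$ is the first positive zero of $J_0$, and $\lambda_c=2j_0J_1(j_0)=2.49\ldots$

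### 1.3. Overview of the main results

**Theorem:** *There exists $g_0$ such that, for every fixed $g\ge g_0$, the number of labelled planar graphs with $n$ vertices and girth at least $g$ is asymptotic, as $n\to\infty$, to*
$$c_g\,n^{-7/2}\,\gamma_g^{\,n}\,n!$$
*with $c_g>0$. The same holds for connected graphs, with another constant $c_g'>0$. Moreover, as $g\to\infty$,*
$$\log\gamma_g=1+\frac2{g^2}\Big(3\log g-\log\log g-\log(3\lambda_c)+o(1)\Big)^2 .$$

This settles the problem for all but finitely many girths. We do not compute $g_0$, and the values $4\le g<g_0$ are not covered.

### 1.4. Outline of the paper

Sect. 2 relates graphs to maps and states a proposition about the latter. It is proved in three steps: Sect. 3 derives a closed system of equations, Sect. 4 solves all but two of them, and Sect. 5 locates the singularity. Sect. 6 returns to graphs and proves the theorem. Sect. 7 contains final remarks.

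## 2. From graphs to maps

### 2.1. Networks

A *network* is a connected graph with two ordered unlabelled poles, which is planar and has no cut vertex once a new edge joins the poles. We only consider networks of girth at least $g$. The *span* of a network is the distance between its poles, truncated at $g-1$.

Let $y_\ell(z)$ count networks of span $\ell$, with weight $z^{n+1}/n!$ when there are $n$ labelled vertices. We view $y=\sum y_\ell\mathbf e_\ell$ as a vector with $g-1$ coordinates and write $y_{\ge D}=\sum_{\ell\ge D}y_\ell$. Inequalities between vectors or matrices are entrywise.

Series and parallel compositions correspond to the commutative and associative products
$$\mathbf e_i*\mathbf e_j=\mathbf e_{\min(i+j,\,g-1)},\qquad \mathbf e_i\circ\mathbf e_j=z^{-1}\,1_{i+j\ge g}\,\mathbf e_{\min(i,j)},$$
to which we adjoin units. Paths with edge weights $w$ are counted by $\Pi(w)=(1-w)^{*-1}-1$. For a series $\varphi$ without constant term,
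$$\varphi_\circ(y)_\ell=\begin{cases}y_\ell\,\varphi'(y_{\ge g-\ell}/z)&2\ell<g,\\ z\varphi(y_{\ge\ell}/z)-z\varphi(y_{\ge\ell+1}/z)&2\ell\ge g.\end{cases}\tag{1}$$
In particular, $\varphi_\circ(y)\geq0$ when $y\geq0$ and $\varphi$ is increasing.

Let $W(z,y)$ count rooted 3-connected maps with the root edge deleted, and with lengths on the other edges making the girth at least $g$. An edge of length $\ell$ has weight $y_\ell$, an inner face has weight $1/z$, and the span selects the coordinate. By Euler's formula, $W$ is a series in $z$ and $y/z$ with nonnegative coefficients.

A network is an edge, a series composition, a parallel composition, or a 3-connected core whose edges are replaced by networks [13, 2]. Non-series networks are counted by $\alpha(y)=1-(1+y)^{*-1}$, non-parallel ones by $\log_\circ(1+y)$, and each core has two embeddings. Hence
$$\alpha(y)+\log_\circ(1+y)-y=z\mathbf e_1+\tfrac12W(z,y).\tag{2}$$

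Now let $Y(z,\hat w)$ count embedded networks, with weight $\hat w_\ell$ per edge of length $\ell$ and $1/z$ per inner face. Parallel components are ordered and the factor $\frac12$ disappears. Thus $Y$ is the inverse of the map
$$y\mapsto\hat w=\alpha(y)-X,\qquad X=y\circ y\circ(1+y)^{\circ-1}+W(z,y).\tag{3}$$

Graphs are therefore counted by $Y$, provided we choose the weights (3) with $y=y(z)$. By (2) and (1), they read
$$\hat w=z\mathbf e_1+\nu-X,\qquad \nu=\alpha(y)-z\mathbf e_1,\qquad 0\le\nu\le X\le y\circ y+W.\tag{4}$$

### 2.2. Leafless maps

For $1\le D\le g-1$, let $G_D(z,w)$ count rooted leafless maps of girth at least $g$ whose root edge has length $g-D$ and is not a bridge. The other edges have weights $w_\ell$, and the faces not incident to the root edge have weight $1/z$.

Let $M$ count maps of girth at least $g$ rooted at a corner and having no leaf, except possibly the root vertex. The vertex map is included, and each inner face has weight $1/z$. Extracting the block of the root edge, and then distinguishing whether the first edge at the root corner is a bridge, gives
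$$G_D=M^2\,Y_{\ge D}(z,M^2w),\qquad M=1+w_{\ge1}M(M-1)+z^{-1}\sum_\ell w_\ell G_{g-\ell}.\tag{5}$$

It is convenient to move the weights to the faces. Set
$$\xi=\sqrt{w_1},\qquad t=\xi^g/z,\qquad \eta_\ell=w_\ell/w_1^\ell\quad(\ell\ge2),\qquad H_D=t^2\xi^{-2D}G_D .$$
In $H_D$, every face of length $n$ has weight $t_n=t\xi^{n-g}$. Edges of length 1 have weight 1, and the other non-root edges have weight $\eta_\ell$. The maps reduced to a cycle contribute $H^0_D=t^2\xi^{-2D}\Pi(w)_{\ge D}$.

Let also $\psi_n$ count rooted leafless maps of girth at least $g$ whose outer face has $n$ sides, all of length 1, with no weight for that face.

### 2.3. The result for maps

Write $\mathbf p=(t,\xi,\eta)$, $|\eta|=\sum|\eta_\ell|$ and
$$\lambda=\frac{g^2t}{1-\xi},\qquad |d\mathbf p|=\frac{g^3}\theta|dt|+\frac g\theta|d\xi|+g|d\eta| .$$
Let $\mathcal P$ be the real set defined by $0\le t\le10\theta g^{-3}$, $0\le\xi\le1-2\theta/g$ and $g|\eta|\le2\varepsilon$.

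**Proposition:** *For large $g$ there is an analytic function $\Delta=\lambda_c-\lambda+o(1)$ on $\mathcal P$, with $|d\Delta|\le C|d\mathbf p|$, and with $d(\Delta+\lambda)=o(|d\mathbf p|)$ along $\eta=0$. On $\mathcal P\cap\{\Delta\ge0\}$ the following holds.*

1. *The series $H_D$ are the Taylor series of functions which are analytic where $\Delta>0$. The vector $(H_D)$ has a 3/2-singularity where $\Delta=0$.*
2. *We have $H^0_D=O(\theta g^{-5})$ and $H_D-H_D^0=O(g^{-5})$. The differentials obey the same bounds multiplied by $|d\mathbf p|$.*
3. *If $\eta=0$ and $\Delta>0$, the series $\psi_n$ converge, and $\sum_{n\le N}\psi_n\le Cg^{-2}e^{cN/g}$.*

## 3. Removing the girth constraint

In this section all series are formal. Edges of length 1 and weight 1 are called *plain*. The other edges, and the root edge in $H_D$, are called *special*. For uniformity we allow special edges of length 1, with a weight $\eta_1$ which is eventually set to $0$.

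The *word* of a face is the cyclic sequence of its sides. If there are $m\ge1$ special sides, it reads $(\ell_1,k_1,\dots,\ell_m,k_m)$, where $k_i$ plain sides follow the special side of length $\ell_i$. A word is *short* if its length $n=\sum(\ell_i+k_i)$ is less than $g$.

### 3.1. The substitution

**Substitution lemma:** *There are series $\tau(\omega)=O(t)$, indexed by short words, with the following property. Count all leafless maps having a prescribed outer boundary, with weight $t_n$ per inner face of length $n\ge g$ and $\tau(\omega)$ per inner face with short word $\omega$. The result equals the generating function of those of girth at least $g$.*

*Proof:* Call a map $d$-irreducible if its girth is at least $d$ and each cycle of length $d$ bounds an inner face. By [8, Sect. 3.1], a rooted map of girth at least $d$ is obtained in exactly one way from a $d$-irreducible map, by gluing into each inner face of degree $d$ a rooted map of girth $d$ and outer degree $d$. We apply this after subdividing the special edges. The gluings must then match the words, and they preserve leaflessness and the outer boundary.

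Suppose that $\tau$ has been chosen for lengths larger than $d$. For $\omega$ of length $d$, the leafless maps of girth $d$ which can fill a face with word $\omega$ have a generating function $\tau(\omega)+\cdots$, where the dots involve at least two inner faces. We can thus choose these $\tau(\omega)$ so that all such generating functions vanish. The maps of girth exactly $d$ then contribute zero. We do this for $d=g-1,\dots,1$, Q.E.D.

We call the $\tau(\omega)$ *counterterms*, and write $\tilde t$ for the resulting face weights. Since the outer boundary of a leafless map contains a cycle, *the generating function vanishes for every short outer boundary*.

### 3.2. Skeletons

We now lift the condition that no plain edge ends in a leaf, by marking such leaves with a sign $-1$ and deleting them. Let $a^n$ stand for an arc of $n$ plain sides subject to no condition. Since $U_k=\sum_i(-1)^i\binom{k-i}ia^{k-2i}$, an arc of $k$ plain sides is replaced by $U_k$.

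Let $\rho(a^n)$ be the resulting signed count of rooted maps whose outer face consists of $n$ plain sides, with $\rho(1)=1$. For $n\geq1$, $\rho(U_n)$ counts maps with no leaf except possibly the root vertex. Hence
$$\rho(U_n)=\psi_n+\psi_{n-2}+\cdots,\quad\text{and }\rho=\rho_0\text{ in degree }<g.\tag{6}$$

Consider a map with a special side on its outer face. Keep the faces which can be reached from the outer face by crossing special edges, together with these edges. The rest of the sphere splits into connected pieces, each being a map bounded by plain edges, or a single vertex. Contracting the pieces gives a map $\Gamma$, the *skeleton*, with a length on each edge and an index $k\ge0$ on each corner.

The weight of a skeleton is a product of the following factors:

- $\eta_\ell$ per edge and $\tilde t$ per inner face;
- $\rho(U_{k_1}\cdots U_{k_j})$ per vertex of degree $j\ge2$;
- $(\rho-\rho_0)(U_k)$ per vertex of degree one, because a special edge may not end in a leaf.

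The same construction applies inside each face of the plain component of the root. It shows that $\rho(a^n)$ counts ordinary maps of outer degree $n$, with a weight $x_i$ per inner face of degree $i$, where
$$\sum_ix_ia^{i-1}=\sum_{n<g}\tau(a^n)U_{n-1}+\Theta_0+\Theta^*,\qquad \Theta_0=\sum_{n\ge g}t_nU_{n-1}.$$
Here $\Theta^*$ is the derivative in $a$ of the sum over rooted skeletons in which all faces are weighted, and the root vertex, of degree $j$, contributes the polynomial $U_{k_1}\cdots U_{k_j}/j$. Indeed, in a face of degree $i$, the root half-edge of the skeleton can be attached at $i$ corners and chosen in $j$ ways.

### 3.3. A closed system

Given $R$ and $S$, put
$$\hat U_k(a)=U_k\Big(\frac{a-S}{\sqrt R}\Big),\qquad Q^{[k]}=[\zeta^k]\,Q\big(S+\sqrt R(\zeta+\zeta^{-1})\big).$$
We use the formula of [10] for ordinary maps with a boundary, recalled in [8, Sect. 3.4]. After inverting its triangular matrix of path weights, it states that there are series $R=1+\cdots$ and $S$ such that
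$$\rho(\hat U_k)=-\sqrt R\,\Big(\sum_i x_ia^{i-1}\Big)^{[k+1]}\qquad(k\ge1).$$
For $k\ge g-2$, the terms $\tau(a^n)$ drop out. With $\Theta=\Theta_0+\Theta^*$, we arrive at three sets of equations.

**(A)** $\rho(\hat U_k)=\rho_0(\hat U_k)$ for $k<g$, and $\rho(\hat U_k)=-\sqrt R\,\Theta^{[k+1]}$ for $k\ge g$.

**(B)** $\rho_0(\hat U_k)+\sqrt R\,\Theta^{[k+1]}=0$ for $k=g-2$ and $k=g-1$.

**(C)** For each short word with $m\ge1$, the weights of the skeletons having this outer word and no bridge on the outer face sum to zero. The common factors $\eta$ of the outer edges are omitted.

This system determines the unknowns order by order in $t$. In (C), the cycle gives $\tau(\omega)$ plus terms containing $\rho-\rho_0$. Every other skeleton, and every skeleton in $\Theta^*$, has two weighted faces or a non-root vertex of degree one. The coefficients of $t^N$ in $\tau$ and $\Theta^*$ thus depend only on lower orders. Then (B) gives those of $R$ and $S$, its linearization being invertible, and (A) gives those of $\rho$. Any analytic solution which is trivial at $t=0$ therefore has the correct Taylor series.

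Finally, $H_D$ is the sum over skeletons whose root edge has length $g-D$, is unweighted and is not a bridge, the outer face having its original weight $t_n$.

## 4. Solving the system at large girth

We let $\mathbf p$ range over the complex domain
$$\mathcal D:\quad |t|<20\theta g^{-3},\qquad|\xi|<1-\theta/g,\qquad \operatorname{Re}\xi>-\tfrac12,\qquad g|\eta|<\varepsilon_0,$$
where the small constant $\varepsilon_0$ is chosen last. We also set
$$S=\frac{u-v}{2g^2},\qquad\sqrt R=1+\frac{u+v}{4g^2},\qquad |u|,|v|\le10 .$$

### 4.1. Estimates on Chebyshev polynomials

For a polynomial $Q$, let $|Q|_1=\sum|[U_n]Q|$ and $|Q|_*=\sum(n+1)|[U_n]Q|$. The product rule gives $|QQ'|_1\le|Q|_*|Q'|_1$ and $|QQ'|_*\le|Q|_*|Q'|_*$. It also shows that the coefficients of $U_nQ$ are at most $|Q|_1$ in modulus.

**Chebyshev lemma:** *We have $\hat U_k=R^{-k/2}U_k+\sum_{j<k}N_{kj}U_j$ with, for some constant $c_0$,*
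$$|N_{kj}|\le Cg^{-1}e^{c_0k/g},\qquad |N_{k0}|\le Cg^{-2}e^{c_0k/g},\qquad|\hat U_k|_1\le Ce^{c_0k/g}.$$
*The same holds with $U$ and $\hat U$ exchanged and $R$ inverted.*

*Proof:* The three-term recurrence for $Q_k=R^{k/2}\hat U_k$ gives
$$Q_k=U_k-\sum_{i<k}U_{k-1-i}\big(SQ_i+(R-1)Q_{i-1}\big).$$
Both $S$ and $R-1$ are $O(g^{-2})$, and $\sum_m me^{-cm/g}\le g^2/c^2$. Induction thus yields $|Q_k|_1\le2e^{ck/g}$ for large $c$. Inserting this into the formula bounds all the $N_{kj}$. Inserting that bound in turn, and using $[U_0](U_nQ)=[U_n]Q$, bounds $N_{k0}$. The inverse affine change has the same form, Q.E.D.

We measure potentials, and differences of functionals, by
$$\|\Theta\|=g^2\sum_ne^{c_0n/g}\,|[U_n]\Theta|,\qquad\|\phi\|=g^2\sup_ne^{-2c_0n/g}|\phi(U_n)| .$$
Then $\|\Theta_0\|\le C$ and $|\Theta^{[k]}|\le Cg^{-2}\|\Theta\|$. So (A) defines $\rho$ as an affine function of $\Theta$, with bounded linear part and $\|\rho-\rho_0\|\le C(1+\|\Theta\|)$.

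For $n\ge k+2$, the lemma also gives
$$U_{n-1}^{[k+1]}=R^{(n-1)/2}\,1_{n-k\text{ even}}+O\big((n-k)g^{-1}e^{c_0n/g}\big),\tag{7}$$
and the left side vanishes for smaller $n$. In particular,
$$|\Theta_0^{[k]}|\le Cg^{-2}e^{-\theta(k-g)/2g}\qquad(k\ge g).\tag{8}$$

Define $Z_r(u)=\frac12\int_0^uJ_0(r\sqrt x)\,dx=\sqrt u\,J_1(r\sqrt u)/r$.

**Bessel lemma:** *Uniformly for $1\le k\le g$,*
$$g^2\rho_0(\hat U_k)=-Z_{k/g}(u)-(-1)^kZ_{k/g}(v)+o(1).$$

*Proof:* Apply $\rho_0$ to $\sum\zeta^k\hat U_k$, using $\rho_0(1/(b-a))=(b-\sqrt{b^2-4})/2$. With $b_u=1-u/(2g^2\sqrt R)$, this gives
$$\rho_0(\hat U_k)=-\frac R2[\zeta^{k+2}]\sqrt{1-2b_u\zeta+\zeta^2}\,\sqrt{1+2b_v\zeta+\zeta^2}.$$
The first root equals $1-\zeta+\sum_{n\ge1}\zeta^n\int_{b_u}^1L_{n-1}$, where $L_n$ is the Legendre polynomial. By the Mehler–Heine formula, this integral is $g^{-2}(Z_{n/g}(u)+o(1))$. The second root is similar, with $-\zeta$ in place of $\zeta$. It remains to multiply the two expansions, Q.E.D.

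### 4.2. An adapted basis

Fix a thin complex neighbourhood $\Omega$ of $[0,j_0^2]\times\{0\}$ and a small $\kappa_1>0$. Let $\mathcal U$ be the set of functionals with $\rho(1)=1$ lying within distance $\kappa_1$ of one given by (A), with $\Theta=\Theta_0$, $(u,v)\in\Omega$ and $\mathbf p\in\mathcal D$.

From now on, $\mathcal E$ denotes $\exp(c\sum k_i/g)$, the sum running over the indices in the formula at hand. The constant $c$ is increased finitely many times. For $\rho\in\mathcal U$, the product rule gives
$$|\rho(U_kU_{k'})-\delta_{kk'}|\le C\mathcal E/g.\tag{9}$$

**Orthogonality lemma:** *For $\rho\in\mathcal U$ there are polynomials $P_k$, holomorphic in $\rho$, such that $P_k-U_k$ has degree less than $\min(k,g)$ and coefficients $O(\mathcal E/g)$ in both bases. For $k<g$ and all $k'$, we have $\rho(P_kP_{k'})=h_k\delta_{kk'}$, with $h_k=1+O(1/g)$.*

*Proof:* First take $\rho$ given by (A) with $\Theta=\Theta_0$, and consider the matrix $(\rho(\hat U_j\hat U_k)-\delta_{jk})_{j,k<g}$. Its entries are sums of terms $\rho(\hat U_n)$ with $1\le n<2g$. Each term occurs at most $\min(n,g/2)+1$ times in a given row.

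By (8), the terms with $n\ge g$ contribute $o(1)$ to the absolute row sums. For $v=0$ and $0\le u\le j_0^2$, the others contribute at most
$$o(1)+\int_0^1\min(r,\tfrac12)Z_r(u)\,dr .$$
This integral is less than 1, because $Z_r(u)\ge0$ and $\int_0^1rZ_r(u)\,dr=1-J_0(\sqrt u)\le1$. The row sums therefore stay below a constant less than 1 throughout $\mathcal U$, provided $\Omega$ is thin and $\kappa_1$ is small.

All principal submatrices of the Gram matrix thus have bounded inverses in $\ell^\infty$. We obtain $P_k$ by subtracting from $U_k$ its projection on the polynomials of degree less than $\min(k,g)$. By (9), the projection has coefficients $O(\mathcal E/g)$, and $h_k=1+O(1/g)$. Its coefficients in the new basis are $\rho(U_kP_j)/h_j=O(\mathcal E/g)$, Q.E.D.

### 4.3. Weights of vertices and faces

The following bounds hold for the $P_k$ and equally for the $U_k$.

**Vertex lemma:** *We have $|(\rho-\rho_0)(P_k)|\le C\mathcal Eg^{-2}$. For $I\subset\{1,\dots,j\}$, put $\beta_I=\prod_{i\in I}(k_i+1)/g$. If at least three indices lie outside $I$, then*
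$$|\rho(P_{k_1}\cdots P_{k_j})|\le C^j\mathcal E\,g^{j-3}\beta_I.\tag{10}$$
*If exactly two indices $k,k'$ lie outside $I$, then*
$$|\rho(P_{k_1}\cdots P_{k_j})|\le C^j\mathcal E\,g^{j-2}\beta_I\,\mu(k-k'),\tag{11}$$
*where $\mu$ is a probability on $\mathbb Z$ depending only on the indices in $I$.*

*Proof:* The first bound follows from $\|\rho-\rho_0\|\le C$. Next,
$$|\rho(P_kU_nP_{k'})|\le C\mathcal E\big(1_{|k-k'|\le n}+(n+1)/g\big).$$
For the $U_k$, the first term bounds $\rho_0$ and the second bounds $\rho-\rho_0$. Replacing $U_k$ by $P_k$ adds a sum over $k$ with coefficients $O(\mathcal E/g)$, which the second term absorbs.

Now expand the product $Q$ of the other $j-2$ polynomials over the $U_n$. We have $|P_k|_1\le C\mathcal E$ and $|P_k|_*\le C\mathcal E(k+1)$. For (10), we bound $|Q|_1$, using the norm $|\cdot|_1$ on a third index outside $I$. For (11), we bound $|Q|_*$, and note that $1_{|d|\le n}+(n+1)g^{-1}e^{-|d|/g}$ has sum $O(n+1)$ over $d$, Q.E.D.

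We call the factor $\mu(k-k')$, or $\delta_{kk'}$ in (9), a *wire*. We now fix $c$, and put
$$\chi(n)=1+\theta e^{-\theta(n-g)/2g}\,1_{n\ge g}.$$
Uniformly in $n$,
$$\sum_{k\ge0}\chi(n+k)e^{-k/g}\le Cg.\tag{12}$$

For given $\ell_1,\dots,\ell_m$, the face weights form a tensor $\sum\tilde t\;U_{k_1}\otimes\dots\otimes U_{k_m}$, which may be expanded in either basis. We say that an array of coefficients has *size* $A$ if it is bounded by $A^mg^{-3}\chi(n)e^{-(c+1)n/g}$.

The original weights satisfy $|t_n|\le C_bg^{-3}\chi(n)e^{-bn/g}$ for every fixed $b$. They have a constant size $A_0$ in the basis $(P_k)$ as well, since each index lowered by the change of basis comes with a coefficient $O(\mathcal E/g)$ and is summed by (12).

Both bases give the same space of short tensors. In the basis $(P_k)$, the array $\tilde t$ therefore consists of a known part of size $A_0$, supported on $n\ge g$, and an unknown part $\sigma$ supported on $n<g$. We use $\sigma$ instead of $\tau$, and accordingly speak of *long* and *short* faces.

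### 4.4. The counterterms

**Counterterm lemma:** *There are constants $\kappa,\Lambda,\varepsilon_0$ such that (C) has a solution with $|\sigma|\le\kappa\Lambda^mg^{-3}$, holomorphic in $(\rho,\mathbf p)\in\mathcal U\times\mathcal D$.*

*Proof:* We write (C) in the basis $(P_k)$, for a short outer word $(\ell_i,k_i)_{i\le m}$. The cycle contributes $\sigma\prod h_{k_i}$. As $m<g$, any such product of $h$'s is bounded above and below. So (C) is a fixed point equation, and we must bound the other skeletons when $|\sigma|\le\kappa\Lambda^mg^{-3}$. The constants $C$ below do not depend on $\kappa,\Lambda,\varepsilon_0$.

*Reduction.* At an outer vertex of degree two, orthogonality forces the inner index to equal the outer one. We suppress these vertices. The reduced skeleton has $F$ inner faces, $q$ edges not on the outer face, $b$ outer corners, $V$ vertices and $E=b+q$ edges. Since it is not a cycle, $q\ge1$ or $F\ge2$.

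The outer boundary is a cactus with at most $F$ cycles. Its cut vertices carry at most $2F$ outer corners, and its other vertices at most $2q$. Hence $E\le2F+3q$.

*Faces.* We declare each inner face to be long or short, and take $\Lambda=2A_0/\kappa$. An inner face with $m'$ special sides then brings a factor $\kappa\Lambda^{m'}$, with an extra $2^{-m'}$ if it is long. These degrees $m'$ add up to $m+2q$.

*Vertices.* There is no outer bridge, so two outer corners are never consecutive around a vertex. A vertex of degree at least three thus has at least two inner corners. Let $I$ be its set of outer corners.

- If there are at least three inner corners, we use (10).
- If there are two, and one of them lies in a short face, we use (11).
- If there are two, both in long faces, we use (10) with $I$ replaced by $\emptyset$.

At inner vertices of degree two we use (11) with $I=\emptyset$.

*Indices.* Each long face has a corner at a vertex of degree other than two, since otherwise the skeleton would be a cycle. The index of this corner is either free or wired to a short face. It therefore affects no other long face, and we use it to sum the factor $\chi$ by (12).

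Each inner corner costs $Cg$, a wire being equivalent to a factor $1/g$. Each inner edge costs $\varepsilon_0/g$. By Euler's formula $V-E+F=1$, the total power of $g$ is
$$-3F+(2E-b)+(2E-3V)-q=-3 .$$

*Positions.* The $b$ outer corners cut the outer word into segments, each bordering one inner face. A segment with $i$ edges along a long face carries the factor $2^{-i}$. A segment along a short face carries the factor $(k+1)/g$ of the corner where it ends.

Since $\sum(k_i+1)<g$, summing over the end of a segment, given its start, costs at most 1 in both cases. If some segment borders a short face, we begin with its end. Otherwise the sum is at most $\binom mb2^{-m}$. The sum over positions is thus at most 1.

*Conclusion.* There are at most $12^E$ rooted maps with $E$ edges [14]. The fixed point map is therefore bounded by
$$\Lambda^mg^{-3}\sum_{\substack{F\ge1,\ q\ge0\\(F,q)\ne(1,0)}}(C\kappa)^F(C\Lambda^2\varepsilon_0)^q .$$
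Choosing $\kappa$ and then $\varepsilon_0$ small, this is at most $\kappa\Lambda^mg^{-3}/10$. By Cauchy's estimate, the map is a holomorphic contraction of the ball of half the radius, Q.E.D.

### 4.5. The remaining sums

We return to the basis $(U_k)$, in which $\tilde t$ has size $C\Lambda$. We split each vertex of degree two according to (9), and use (10) with $I=\emptyset$ for larger degrees.

Unless the skeleton is a cycle with a wire at each vertex, every face has a corner which is not wired. Its index sums $\chi$ by (12). A skeleton with $E$ edges, $V$ vertices and $F$ faces, all weighted, then contributes at most
$$(Cg|\eta|)^E\,g^{-3F+2E+(2E-3V)-E}=(Cg|\eta|)^Eg^{-6}.$$

In $\Theta^*$, the root vertex has no wire. Its bound $g^{j-3}$ is replaced by
$$\|(U_{k_1}\cdots U_{k_j})'\|\le C^j\mathcal Eg^{j+3},$$
because $|U_n'|_1\le(n+1)^2$. So $\Theta^*$ is a holomorphic function of $(\rho,\mathbf p)\in\mathcal U\times\mathcal D$, with
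$$\|\Theta^*\|\le Cg|\eta|.\tag{13}$$

In $H_D$, one sum over $\eta_\ell$ is missing. For a fully wired cycle, the inner face has the same length as the outer one, so it carries no counterterm. These terms add up exactly to $H_D^0$. Hence
$$|H_D-H_D^0|\le Cg^{-5},\qquad |H^0_D|\le\sum_n|t_n|^2(1+\varepsilon_0/g)^n\le C\theta g^{-5}.\tag{14}$$

For small $\varepsilon_0$, the bound (13) makes (A) a contraction for $\Theta^*$. Equations (A) and (C) are now solved, holomorphically in $(u,v,\mathbf p)\in\Omega\times\mathcal D$. We take $\varepsilon_0$ small enough for $\rho$ to stay at distance at least $\kappa_1/2$ from the boundary of $\mathcal U$.

## 5. The critical point

### 5.1. The last two equations

We take the sum and the difference of the equations (B). By the Bessel lemma, (7) and (13), they become
$$2Z_1(u)=\lambda+o(1)+O(g|\eta|),\qquad Z_1(v)=o(1)+O(g|\eta|).$$
We used here that $g^2t/(1+\xi)=o(1)$. The errors are holomorphic, so Cauchy's estimate controls their derivatives.

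The second equation determines $v$. The first then reads $\mathcal F(u,\mathbf p)=0$, with $\mathcal F$ close to $2Z_1(u)-\lambda$. The derivative $2Z_1'(u)=J_0(\sqrt u)$ is positive on $[0,j_0^2)$ and has a simple zero at $j_0^2$, where $2Z_1=\lambda_c$. Thus $\partial_u\mathcal F$ has a simple zero $u_c(\mathbf p)$ near $j_0^2$, and we define
$$\Delta(\mathbf p)=\mathcal F(u_c(\mathbf p),\mathbf p).$$

This function has the properties stated in the proposition. For $\mathbf p\in\mathcal P$ with $\Delta\ge0$, there is a unique real solution $u\le u_c$. It is analytic where $\Delta>0$. Near $\Delta=0$ it is analytic in $(\mathbf p,\sqrt\Delta)$, with a nonzero coefficient of $\sqrt\Delta$.

At $\eta=0$, the function $\Delta$ decreases in $t$ and $\xi$ wherever $\lambda\ge2$. Pringsheim's theorem then gives the convergence of $\psi_n$ for $\Delta>0$. Item 3 follows from (6) and $\|\rho-\rho_0\|\le C$.

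### 5.2. Absence of a square root

Let $\Psi$ be a primitive of $\Theta$, and let $\hat T_k=\hat U_k-\hat U_{k-2}$.

**Variation lemma:** *For any tangent vector to the manifold of solutions, $d\rho$ vanishes in degree less than $g$, and*
$$(d\rho)(\hat T_k)=k\,(d\Psi)^{[k]}\qquad(k\ge g).\tag{15}$$
*Over $\mathcal P$, we have $\|d\rho\|\le C|d\mathbf p|$.*

*Proof:* For any $Q$, we have $kQ^{[k]}=\sqrt R\,(Q'^{[k-1]}-Q'^{[k+1]})$. So (A) and (B) give $\rho(\hat T_k)=k\Psi^{[k]}$ for $k\ge g$. The variations of $R$ and $S$ contribute to the two sides of this identity, respectively,
$$-\frac k{\sqrt R}\,\rho\big(\hat U_{k-1}\,dS+(\hat U_k+\hat U_{k-2})\,d\sqrt R\big)$$
and
$$k\big(\Theta^{[k]}dS+(\Theta^{[k+1]}+\Theta^{[k-1]})\,d\sqrt R\big).$$
These are equal by (A) and (B), which proves (15).

Summing (15) over indices of one parity, the right side telescopes, and we get $\|d\rho\|\le C\|d\Theta\|$. By (13) and Cauchy's estimate, $\|d\Theta\|\le C|d\mathbf p|+C\varepsilon_0\|d\rho\|$. We conclude by taking $\varepsilon_0$ small, Q.E.D.

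Since $H_D$ depends only on $(\rho,\mathbf p)$, item 2 follows from (14). The derivatives of $H_D$ are bounded up to $\Delta=0$, so that $H_D=A+\Delta^{3/2}B$ there.

### 5.3. The singular term does not vanish

Fix $\xi$ and $\eta$ at a point where $\Delta=0$, so that $2\theta\le g(1-\xi)\le5\theta$. Parametrize the solutions by $u$ near $j_0^2$. By the variation lemma, the function
$$h(u)=\partial_u(H_{g-1}-H^0_{g-1})/\partial_u\lambda$$
is holomorphic. The coefficient $B$ of $H_{g-1}$ is nonzero if and only if $h'(u_c)\neq0$.

On a fixed circle around $j_0^2$, the denominator is bounded below, so $h=O(g^{-5})$. As $\varepsilon\to0$, setting $\eta=0$ changes $h$ by $o(g^{-5})$ on this circle, hence inside it, and changes $u_c$ by $o(1)$. It suffices to show that $h'(u_c)\ge cg^{-5}$ when $\eta=0$.

In this case, $H_{g-1}$ differs from $\Phi=\sum t_n\rho(T_n)$ by the maps whose root edge is a bridge. These contribute
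$$\sum_{k,k'\ge g}t_{k+k'+2}\,\rho(U_k)\rho(U_{k'})=O(g^{-6}),$$
which is negligible by the same circle argument. The term $H^0_{g-1}$ depends on $u$ only through $\lambda$, and does not affect $h'(u_c)$.

Put $Q=\sum t_nT_n$ and $\Psi=\sum t_nT_n/n$. By (15),
$$\lambda\,\partial_\lambda\Phi=\Phi+\sum_{k\ge g}k\,Q^{[k]}\Psi^{[k]}.$$
At $u_c$, both $\lambda$ and $\Phi$ are stationary, and $\partial_uv=o(1)$. For $k-g=O(g/\theta)$, the Chebyshev lemma and (7) give
$$Q^{[k]}\sim g\Psi^{[k]}\sim t_k,\qquad \partial_uQ^{[k]}\sim g\,\partial_u\Psi^{[k]}\sim\frac1{2g}\sum_{n>k}t_n .$$
For all $k\geq g$, the same expressions multiplied by $Ce^{ck/g}$ are upper bounds. Therefore
$$\lambda h'(u_c)\sim\frac1g\sum_{n>k\ge g}t_kt_n\sim\frac{\lambda^2}{2g^5},$$
and the proposition is proved.

## 6. Back to graphs

We must show that the weights (4) remain in the range of the proposition until they reach $\Delta=0$. Here positivity plays the main role.

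### 6.1. Following the graph weights

Put $\lambda(z)=g^2z^{g/2-1}/(1-\sqrt z)$, and define $z_1$ by $\lambda(z_1)=3$. Then $1-\sqrt{z_1}\sim3\theta/g$, and $z^{g/2-1}\le C\theta g^{-3}$ for $z\le z_1$. For vectors, let $\|x\|_z=\sum z^{-\ell}|x_\ell|$.

Suppose that $z\le z_1$, that $y(z)$ converges, and that $\|X\|_z\le\varepsilon/g$. We have $y=\Pi(z\mathbf e_1+\nu)$, and induction on the length of a path gives
$$\Pi(z\mathbf e_1)\le y\le\Pi\big(z(1+\varepsilon/g)\mathbf e_1\big)\le(1+C\varepsilon)\Pi(z\mathbf e_1).\tag{16}$$
The same bound applied to $X-\nu$ shows that $\Pi(\hat w)\ge0$. The identity $y-\Pi(\hat w)=(1+y)*X*(1+\Pi(\hat w))$ then gives $\Pi(\hat w)\le y$.

In terms of $\hat w=M^2w$ and $y$, the second equation in (5) reads
$$M-1=\hat w_{\ge1}(M-1)/M+z^{-1}\sum_\ell\hat w_\ell\,y_{\ge g-\ell}.$$
The last term is $O(\theta g^{-5})$, while $1-\hat w_{\ge1}\ge\theta/g$. So there is a simple root $M=1+O(g^{-3})$, which is also simple in (5). Consequently $(z,w,G)\leftrightarrow(z,\hat w,y)$ is a local analytic diffeomorphism. The resulting point $\mathbf p(z)$ lies in $\mathcal P$, with $\lambda\sim\lambda(z)$.

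Let $z_*\le z_1$ be maximal such that, on $(0,z_*)$, the series $y$ converges, $\|X\|_z\le\varepsilon/g$, and $\Delta(\mathbf p(z))>0$. These conditions hold for small $z$, where all our series converge absolutely. By analytic continuation, (3) and (5) remain valid near each point $(z,y(z))$ with $z<z_*$. By (16), $y$ converges at $z_*$. Also $z_*<z_1$, because $\lambda_c<3$.

### 6.2. The Jacobians

Fix $z\leq z_*$, and consider a tangent vector to the graph of $G$ with $d\hat w=\iota z\mathbf e_1$, where $\iota\in\{0,1\}$. We have $dw=M^{-2}d\hat w-2w\,dM/M$, whence $|d\mathbf p|\le Cg(\iota+|dM|)$.

The last term in (5) equals $z\sum(w_\ell/w_1^\ell)H_{g-\ell}$. By item 2 of the proposition,
$$\frac\theta g|dM|\le Cg^{-3}(\iota+|dM|).$$
For $\iota=0$, this forces $dw=0$. So $Y$ is a $C^1$ function of $\hat w$ up to $z_*$.

For $\iota=1$, we get $dM=O(g^{-2})$. Since $G_{g-1}=z^2H_{g-1}/w_1$, item 2 gives
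$$(Y'z\mathbf e_1)_{g-1}=\big((1+\Pi(\hat w))^{*2}*z\mathbf e_1\big)_{g-1}+O(g^{-4}).\tag{17}$$
The first term is $O(\theta g^{-4})$, and replacing $w$ by $\hat w$ in it costs a relative error $O(g^{-2})$.

Let $\mathcal J$ and $\mathcal J_{\rm gr}$ be the Jacobians in $y$ of (3) and of (2), the latter with $W/2$ moved to the left. Introduce the nonnegative matrices
$$\mathsf S=(2y+y*y)\,*\,\cdot,\qquad \mathsf P=(2y+y\circ y)\circ\cdot,\qquad\mathsf R=\partial W/\partial y .$$
Split $dy$ into its series part, its parallel part and the rest. The equation $\mathcal J\,dy=d\hat w$ becomes a linear system with source $(0,0,d\hat w)$ and matrix
$$\mathsf A=\begin{pmatrix}0&\mathsf S&\mathsf S\\ \mathsf P&0&\mathsf P\\ \mathsf R&\mathsf R&\mathsf R\end{pmatrix}.$$

As $z\to0$, the blocks $\mathsf S,\mathsf R$ tend to zero and $\mathsf P$ is bounded, so the spectral radius tends to zero. It cannot reach 1, since a Perron eigenvector would give a kernel to $\mathcal J=Y'^{-1}$. Expanding the inverse, we obtain
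$$Y'\ge(1+\mathsf S)+(1+\mathsf S)\mathsf R(1+\mathsf S).\tag{18}$$
In particular $\mathsf R$ remains bounded as $z\to z_*$, and the argument applies at $z_*$ too.

For graphs, $\mathsf P$ and $\mathsf R$ are replaced by the smaller matrices $y\circ\cdot$ and $\mathsf R/2$. So $\mathcal J_{\rm gr}$ is invertible, and $0\le\mathcal J_{\rm gr}^{-1}\le Y'$.

### 6.3. The perturbation stays small

**Smallness lemma:** *For large $g$ and $z<z_*$, we have $\|X\|_z\le\varepsilon/2g$.*

*Proof:* By (16),
$$\|y\circ y\|_z\le Cz^{g/2-1}(g/\theta)^2\le C/(g\theta).$$
By (4), it remains to bound $W$. We compare it with the model having only plain edges, of weight $x$, and face weight $1/z$.

If $\lambda(z)\le2$, we take $x=z(1+\varepsilon/g)$. Otherwise, setting $\eta=0$ changes $\Delta$ by $O(\varepsilon)$, and $\partial\Delta/\partial w_1\le-g/2$, so we take $x=w_1-C\varepsilon/g$. In both cases the plain model has $\Delta>0$, and $x/z=1+O(\varepsilon/g)$.

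The series $W(z,\Pi(x\mathbf e_1))$ counts subdivided cores. Such a core is a leafless map whose outer boundary consists of two paths, of lengths $n_1$ and $n-n_1$, both at least its span. Item 3 of the proposition gives
$$\begin{aligned}\|W(z,\Pi(x\mathbf e_1))\|_z&\le\sum_n\psi_n\sum_{n_1}x^{n/2}z^{-\min(n_1,\,n-n_1,\,g)}\\&\le\frac{Cg}\theta\sum_n\psi_n\,e^{-\theta(n-2g)_+/g}\le\frac C{g\theta}.\end{aligned}\tag{19}$$
If $\lambda(z)\le2$, then $y\le\Pi(x\mathbf e_1)$ and we are done.

Otherwise, let $\widetilde W$ be obtained from $W(z,y)$ by multiplying each term by the total length $L$ of its edges. By (16), the $\ell$-th coordinate of $(1+\mathsf S)z\mathbf e_1$ is at least $\ell y_\ell/2$. So $\mathsf R(1+\mathsf S)z\mathbf e_1\ge\widetilde W/2$.

We compare (17) with (18), using $0\le\Pi(\hat w)\le y$ to discard the first terms. This gives
$$Cg^{-4}\ge\big((1+\Pi(z\mathbf e_1))^{*2}*\widetilde W\big)_{g-1}\ge\frac{z^{g-1}}{(1-z)^2}\|\widetilde W\|_z .$$
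Since $\lambda(z)\ge2$, it follows that $\|\widetilde W\|_z\le C$.

The cores with $L>Kg/\varepsilon$ thus contribute at most $C\varepsilon/(Kg)$ to $\|W\|_z$. For the others, we use $y_\ell\le e^{C\varepsilon\ell/g}\,\Pi(x\mathbf e_1)_\ell$ and (19). Altogether,
$$g\|W\|_z\le Ce^{CK}/\theta+C\varepsilon/K .$$
We choose $K$ large and then $g$ large, recalling that $\varepsilon\theta\to\infty$, Q.E.D.

Suppose that $\Delta(\mathbf p(z_*))>0$. Then $Y$ is analytic and locally invertible there, so $W$ is analytic by (3). As $\mathcal J_{\rm gr}$ is invertible, $y(z)$ is analytic at $z_*$, and converges beyond it by Pringsheim's theorem. The conditions defining $z_*$ would persist, which is impossible. Hence
$$\Delta(\mathbf p(z_*))=0,\qquad\lambda(z_*)=\lambda_c+o(1).\tag{20}$$

### 6.4. Transfer of the singularity

We need a fact of a standard kind; see [15] for related statements.

**Transfer lemma:** *Apply a local analytic diffeomorphism to the graph of a function having a 3/2-singularity. If the image of the tangent space is again a graph, then the image is the graph of a function with a 3/2-singularity.*

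*Proof:* The original points are $(p,A(p)+r^3B(p))$, with $r^2=\Delta(p)$. By assumption, we can express $p$ analytically through $r^3$ and the new base variable $p'$. The constraint becomes $r^2(1+O(r))=\Delta_1(p')$, with $d\Delta_1\neq0$. So $r$ is analytic in $(p',\sqrt{\Delta_1})$. The coefficient of $r^3$ in the new function is nonzero, because $(0,B)$ is not a tangent vector, Q.E.D.

Replace $\mathbf e_1$ in (2) by a general vector $\mathbf s$. We apply the lemma along the changes of variables
$$(z,w;G)\to(z,\hat w;y)\to(z,y;W)\to(z,\mathbf s;y).$$
The tangent conditions were checked in Sect. 6.2. Thus $W$ has a 3/2-singularity, and so has $y$ as a function of $(z,\mathbf s)$.

In the variables $(z,y/z)$, the series $W$ converges at the singular point, hence is analytic in the open box below it. The singular hypersurface cannot enter this box, as second derivatives blow up on it. The gradient of its defining function is therefore nonpositive and nonzero. All coordinates of $(z,y(z)/z)$ have finite positive derivatives at $z_*$, so this curve meets the hypersurface transversally.

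Now take $\mathbf s=s\mathbf e_1$, so that $s$ is a weight per edge. Near $(z_*,1)$ we have
$$y=A+\Delta_1^{3/2}B,\qquad\partial_z\Delta_1<0 .$$
The series $y$ converges when $s\le1$ and $zs\le z_*$, because a network with $n+2$ vertices has at least $n+1$ edges. The same argument as for the box gives $\partial_s\Delta_1\le z_*\partial_z\Delta_1<0$.

Finally, appending a path to a network shows that $y_{g-1}\ge z^{g-2}y_\ell$ coefficientwise at $s=1$. So the last coordinate of $B$ is nonzero.

### 6.5. Proof of the theorem

Let $\mathcal B(z,s)$ be the exponential generating function of 2-connected planar graphs of girth at least $g$, with at least three vertices. Deleting an oriented edge gives $2\partial_s\mathcal B=zy_{g-1}$.

We integrate from some $s_0$ slightly less than 1. Since $\mathcal B(z,s_0)$ is analytic at $z_*$, we obtain
$$\mathcal B(z,1)=A_1(z)+(z_*-z)^{5/2}B_1(z),\qquad B_1(z_*)\ne0,$$
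with $A_1,B_1$ analytic.

These graphs have at least as many edges as vertices. At $(z_*,1)$, both $z\partial_z\mathcal B$ and $z^2\partial_z^2\mathcal B$ are therefore at most
$$(s\partial_s)^2\mathcal B=\tfrac z2\big(y+\mathcal J_{\rm gr}^{-1}z\mathbf e_1\big)_{g-1}=O(\theta g^{-4}),$$
by (17). The generating function of blocks, $b(z)=z^2/2+\mathcal B(z,1)$, thus satisfies
$$z_*b''(z_*)=z_*+O(\theta g^{-4})<1 .$$

Vertex-rooted connected graphs are counted by the solution of $\mathcal C^\bullet(x)=x\exp b'(\mathcal C^\bullet(x))$. The function $ze^{-b'(z)}$ has a positive derivative on $[0,z_*]$. Hence $\mathcal C^\bullet$ has radius of convergence $x_*=z_*e^{-b'(z_*)}$ and a 3/2-singularity at $x_*$.

At the other points of the circle $|x|=x_*$, we have $|\mathcal C^\bullet|<z_*$, because the coefficients of $x$ and $x^2$ are positive. Moreover $|\mathcal C^\bullet b''(\mathcal C^\bullet)|<1$ there, so the implicit function theorem continues $\mathcal C^\bullet$ analytically.

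The series $\mathcal C=\int\mathcal C^\bullet dx/x$ and $e^{\mathcal C}$ count connected and arbitrary graphs. Both have $x_*$ as their only dominant singularity, with leading singular term a nonzero multiple of $(x_*-x)^{5/2}$. Singularity analysis [16, Ch. VI] gives the two asymptotic formulas, with $\gamma_g=1/x_*$.

It remains to estimate $\gamma_g$. Put $d=g(1-\sqrt{z_*})$. By (20), $e^{-d}\sim\lambda_cd/g^3$, so that
$$d=3\theta-\log(3\lambda_c\theta)+o(1).$$
Therefore
$$\log\gamma_g=z_*-\log z_*+O(\theta g^{-4})=1+\frac{2d^2}{g^2}+O(\theta^3g^{-3}),$$
which completes the proof, Q.E.D.

## 7. Discussion

The theorem places planar graphs of large girth in the same universality class as arbitrary planar graphs. This holds although $\gamma_g$ tends to $e$, the growth constant of forests, whose subexponential factor is $n^{-5/2}$. The mechanism is the inequality $z_*b''(z_*)<1$, which holds with a margin of order only $(\log g)/g$.

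The identities of Sects. 2 and 3 do not require $g$ to be large. Large girth enters through the estimates, whose small parameter is a power of $1/\log g$. Our argument would therefore give a very large $g_0$, and it does not decide the small girths. Since the system (A)–(C) is exact, a quantitative study of it may be a way to treat them.

## References

[1] O. Giménez and M. Noy, *Asymptotic enumeration and limit laws of planar graphs*, J. Amer. Math. Soc. **22** (2009), arXiv:math/0501269.

[2] E.A. Bender, Z. Gao and N.C. Wormald, *The number of labeled 2-connected planar graphs*, Electron. J. Combin. **9** (2002) R43.

[3] O. Giménez, M. Noy and J. Rué, *Graph classes with given 3-connected components: asymptotic enumeration and random graphs*, Random Structures Algorithms **42** (2013).

[4] C. McDiarmid, A. Steger and D. Welsh, *Random graphs from planar and other addable classes*, in Topics in Discrete Mathematics, Springer (2006).

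[5] M. Drmota, L. Ramos and J. Rué, *Subgraph statistics in subcritical graph classes*, arXiv:1512.08889.

[6] M. Noy, C. Requilé and J. Rué, *Further results on random cubic planar graphs*, arXiv:1802.06679.

[7] O. Bernardi and É. Fusy, *Unified bijections for maps with prescribed degrees and girth*, J. Combin. Theory Ser. A **119** (2012), arXiv:1102.3619.

[8] J. Bouttier and E. Guitter, *On irreducible maps and slices*, arXiv:1303.3728.

[9] T. Budd, *Irreducible metric maps and Weil–Petersson volumes*, Commun. Math. Phys. **394** (2022).

[10] J. Bouttier and E. Guitter, *Planar maps and continued fractions*, Commun. Math. Phys. **309** (2012), arXiv:1007.0419.

[11] G. Borot, J. Bouttier and E. Guitter, *A recursive approach to the O(n) model on random maps via nested loops*, J. Phys. A **45** (2012).

[12] G. Borot, *Formal multidimensional integrals, stuffed maps, and topological recursion*, Ann. Inst. Henri Poincaré D **1** (2014).

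[13] T.R.S. Walsh, *Counting labelled three-connected and homeomorphically irreducible two-connected graphs*, J. Combin. Theory Ser. B **32** (1982).

[14] W.T. Tutte, *A census of planar maps*, Canad. J. Math. **15** (1963).

[15] M. Drmota and Z. Salvy, *Asymptotic transfer in critical recursive composition schemes*, arXiv:2603.06185.

[16] P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press (2009).
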